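\documentclass[preprint,11pt]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\la}{\lambda}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Pol}{\mathcal{P}_{r,d}^{m\times n}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{frontmatter}

\title{Universality of the irreducible components of the set of two-parameter matrix polynomials with bounded normal rank}
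\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irreducible components of the set of matrix pencils with bounded normal rank can be parametrized explicitly, and so can those for matrix polynomials of any degree in one variable. We prove that with two variables the components can be arbitrarily far from having a parametrization. For each fixed $d\geq 207$, every irreducible variety defined over the algebraic numbers is dominated by an irreducible component of a set of two-variable matrix polynomials with degree at most $d$ and bounded normal rank. In particular, some components are not unirational, and in some of them the matrix polynomials with coefficients in a number field are never dense. A lower bound on the degree is necessary: in two variables and degree at most $2$, every component has a rational parametrization.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

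This paper deals with matrix polynomials $Q(\la_1,\hdots,\la_k)$ with complex coefficients. The {\em normal rank} of $Q$ is its rank over the field $\CC(\la_1,\hdots,\la_k)$. We study the algebraic set $\Pol(k)$ of $m\times n$ matrix polynomials in $k$ variables with total degree at most $d$ and normal rank at most $r$.

To say what a generic low-rank perturbation does, or to optimize over low-rank matrix polynomials, one wants to produce the general element of each irreducible component of $\Pol(k)$ from free parameters. For $k=1$ this can be done. The components for pencils were found in \cite{waterhouse,dd}, and De Ter\'an, Dopico, and Landsberg \cite{ddl} parametrized each of them by sums of $r$ pencils of rank one. For arbitrary degree, the generic eigenstructures were obtained in \cite{dmd} and generic factorizations in \cite{dmdv}. These factorizations are used in recent algorithms for fixed-rank approximation \cite{das}.

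New families appear as soon as $k=2$. For instance,
$$
\left(\begin{array}{ccc}0&1&\la_1\\-1&0&\la_2\\-\la_1&-\la_2&0\end{array}\right)
$$
has normal rank $2$, but is not the sum of two terms of rank one and degree at most one. The case $d=1$ is the classical theory of linear spaces of matrices of bounded rank. It has been studied through sheaves on projective space \cite{eh,bm,mm} and through Fano schemes of determinantal varieties \cite{ci}. Whatever the list of components may be, one can ask whether the main feature of \cite{ddl} survives. Does every component have a parametrization? For $k=2$ there is reason to hope so, since every vector bundle on the projective plane is the cokernel of an injective matrix of forms, and the coefficients of such a matrix are free parameters.

We show that the answer is negative in a very strong sense. Fix $d\geq207$ and any irreducible variety $X$ defined over $\Qb$. Then, for suitable $m,n,r$, some irreducible component of $\Pol(2)$ has a dominant rational map to $X$. Hence a method for constructing the general element of every component, for this single degree and for two variables, would construct the general solution of every system of polynomial equations with algebraic coefficients. We also show that the answer is affirmative for $k=2$ and $d\leq2$.

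Universality theorems of this kind originate with Mn\"ev \cite{mnev} and Vakil \cite{vakil}. The closest ones to ours concern Hilbert schemes of points in higher-dimensional affine spaces and their Hilbert function strata \cite{erman,jel}. Ringel \cite{ringel} realizes every projective variety as the eigenvector variety of a single tuple of matrices, whose length is allowed to grow. In our setting both the number of variables and the degree are fixed, so that an arbitrary variety has to be encoded in the plane, and within a bounded range of degrees.

Section \ref{sec:def} contains the notation and the statements. In Section \ref{sec:chains} we encode a variety by chains of $33$ ideal sheaves on the plane. In Section \ref{sec:main} we encode such chains by matrix polynomials and prove the main theorem. Section \ref{sec:low} treats the degrees $1$ and $2$, and Section \ref{sec:conclusion} records what remains open.

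\section{Notation, previous results, and statement of the main results}\label{sec:def}

Varieties are complex and reduced, but possibly reducible, and all parameter spaces carry their reduced structure. An irreducible variety {\em dominates} another if there is a dominant rational map from the first to the second. It is {\em unirational} if it is dominated by an affine space. Our point of departure is the following result.

\begin{theorem}\label{thm:ddl}{\rm(\cite{ddl})}
Let $1\leq r<\min\{m,n\}$. For $a=0,\hdots,r$, consider the set of sums $u_1v_1^T+\cdots+u_rv_r^T$, where $u_i\in\CC[\la]^m$ and $v_i\in\CC[\la]^n$ have degree at most $1$ and $u_1,\hdots,u_a,v_{a+1},\hdots,v_r$ are constant. These sets are the irreducible components of $\mathcal P_{r,1}^{m\times n}(1)$.
\end{theorem}

In particular, these components are unirational. Our main result is the following.

\begin{theorem}\label{thm:main}
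Let $k\geq2$ and $d\geq207$, and let $X$ be an irreducible variety defined over $\Qb$. Then there are $m,n,r$ such that an irreducible component of $\Pol(k)$ dominates $X$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $k\geq2$ and $d\geq207$. For suitable $m,n,r$, the set $\Pol(k)$ has an irreducible component $Z$ such that:
\begin{itemize}
\item[{\rm(a)}] $Z$ is not unirational.
\item[{\rm(b)}] For every number field, the elements of $Z$ with coefficients in that field are not Zariski dense in $Z$.
\end{itemize}
\end{corollary}

The hypothesis on $d$ cannot be removed.

\begin{theorem}\label{thm:low}
If $d\in\{1,2\}$, then every irreducible component of $\Pol(2)$ is unirational, for all $m,n,r$.
\end{theorem}

Let $S=\CC[\la_0,\la_1,\la_2]$, and write $\cO$ for the structure sheaf of $\PP^2$. After homogenization, an element of $\Pol(2)$ is a map $\cO(-d)^n\to\cO^m$ whose rank is at most $r$ at every point. A {\em split bundle} is a sum $\bigoplus_i\cO(-a_i)$, and we call the integers $a_i$ its {\em degrees}. We use the same letter for it and for the free module $\bigoplus_iS(-a_i)$. A map between split bundles sends a summand of degree $a$ into the summands of degree at most $a$. We put $\Gamma_*(F)=\bigoplus_tH^0(F(t))$.

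All twists of a split bundle have $H^1=0$. Hence extensions of split bundles split, and a family of bundles with a split member is constant near that member. We use freely the standard facts on cohomology and base change \cite[Ch.~III]{hartshorne}, on Castelnuovo--Mumford regularity, and on Milnor numbers of plane curve singularities \cite{gls}.

The next lemma allows us to find a dominating component by working one point at a time.

\begin{lemma}\label{lem:cover}
Let $V'$ be an irreducible component of a variety $V$. Let $U_i\to V$ be countably many morphisms whose images together contain a dense open subset of $V'$. Then an irreducible component of some $U_i$ maps dominantly to $V'$.
\end{lemma}
\begin{proof}
An irreducible complex variety is not a countable union of proper closed subsets. So the closure of the image of some component of some $U_i$ contains $V'$. This closure is irreducible, hence equal to $V'$.
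\end{proof}

\section{From varieties to chains of ideal sheaves}\label{sec:chains}

A {\em nested Hilbert scheme with $s$ terms} is the projective variety of all chains of ideal sheaves
$$
0\neq\cI_1\subseteq\cI_2\subseteq\cdots\subseteq\cI_s=\cO
$$
on $\PP^2$ with prescribed Hilbert polynomials. In this section we prove the following.

\begin{proposition}\label{prop:nested}
Every irreducible variety $X$ defined over $\Qb$ is dominated by an irreducible component of a nested Hilbert scheme with $33$ terms.
\end{proposition}

We may assume that $X$ is affine. It is then an irreducible component of the union $X_0$ of its Galois conjugates, which is defined by polynomials with integer coefficients.

We first encode $X_0$ by lines. The method is that of von Staudt and Mn\"ev \cite{mnev}, but we need a version with bounded multiplicities. The {\em type} of a numbered arrangement of distinct lines records which sets of lines are concurrent.

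\begin{lemma}\label{lem:lines}
There are finitely many types of line arrangements, each having at most four lines through any point, and morphisms from the varieties of arrangements of these types to $X_0$, whose images cover $X_0$.
\end{lemma}
\begin{proof}
We first replace the equations of $X_0$ by a system in unknowns with values in $\CC\setminus\{0,1\}$, with equations of the forms
\begin{equation}\label{eq:rel}
z=x/y\qquad\mbox{and}\qquad y=1-x.
\end{equation}
Let $x_i$ be the coordinates on $X_0$. Introduce new unknowns $t,u$, and substitute $x_i=y_i-t$. Multiply each equation by $t$, write it as an equality between two sums of monomials with coefficient $1$, and add $u$ to both sides. Introduce unknowns for the partial products of each monomial and for the partial sums beginning with $u$. A product is expressed by the first relation in \eqref{eq:rel}. A sum $\sigma'=\sigma+\mu$, with $\mu$ a monomial, is expressed by $\sigma/\sigma'=1-\mu/\sigma'$, with two further unknowns for the quotients. Every solution gives a point $(y_i-t)_i$ of $X_0$. Conversely, for a fixed point of $X_0$, all the unknowns are nonconstant functions of $(t,u)$, so they avoid $0$ and $1$ for general $t,u$.

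Given a solution, we build an arrangement. Normalize the cross-ratio so that $(\infty,0,1,x)$ has cross-ratio $x$. For each equation $z=x/y$, take a line with five marked points $\infty,0,1,x,y$, and let the quadruples
$$
(\infty,0,1,x),\qquad(\infty,0,1,y),\qquad(\infty,0,y,x)
$$
represent the three occurrences of unknowns. For each equation $y=1-x$, take a line with the quadruples $(\infty,0,1,x)$ and $(\infty,1,0,x)$. For each unknown, choose a tree with trivalent inner vertices, whose leaves are the occurrences of the unknown and one additional leaf. Give each inner vertex, and the additional leaf, a new line with one quadruple representing the unknown. Place all these marked lines in general position. Every edge now joins two quadruples with equal cross-ratios on different lines, and every marked point is involved in one, two, or three edges.

We treat the edges one after another. Let $\varphi:\ell\to\ell'$ be the projectivity matching the quadruples of an edge. Choose a general line $\ell''$, put $v=\ell'\cap\ell''$, and choose a general point $o$ on the line through $v$ and $\varphi^{-1}(v)$. Let $\alpha:\ell\to\ell''$ be the projection from $o$. The projectivity $\varphi\alpha^{-1}:\ell''\to\ell'$ fixes $v$, so it is the projection from a point $o'$. Add to the arrangement the line $\ell''$, the four lines from $o$ to the quadruple on $\ell$, and the four lines from $o'$ to the quadruple on $\ell'$. The resulting incidences force the two cross-ratios to agree.

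As $v$ moves, $o$ sweeps out a dense subset of the plane, and by symmetry so does $o'$. Hence, for a general choice, $o$ and $o'$ lie on no old line, and the new lines contain no old multiple or marked points except the prescribed ones. Also, $o'$ is not on the line from $o$ to a point $a$ of the quadruple, since otherwise $o$ would lie on the fixed line through $a$ and $\varphi(a)$. The same holds with $o$ and $o'$ exchanged. Thus each of $o,o'$ lies on four lines, each point of the two quadruples gains one line, and any other point of a new line lies on at most three new lines and one old line. At the end, no point lies on more than four lines.

Only finitely many types arise. For any arrangement of one of these types, the cross-ratios satisfy the system \eqref{eq:rel} and give a point of $X_0$.
\end{proof}

Next we express the incidences by a single kind of condition. Let $\cB$ be the product of two projective spaces that parametrizes pairs $(Y_0,Y_1)$ of plane curves of given degrees, and write $Y=Y_0+Y_1$. Let $\Sigma\subseteq\cB$ be the locally closed set where $Y$ has exactly $q$ ordinary quadruple points and otherwise at worst nodes.

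\begin{lemma}\label{lem:sigma}
For a suitable choice of the two degrees and of $q$, an irreducible component of $\Sigma$ dominates $X$.
\end{lemma}
\begin{proof}
Let $Y_0$ be an arrangement from Lemma \ref{lem:lines}, with $a$ lines. Select all its multiple points and finitely many of its smooth points, so that different lines contain different numbers of selected points. Let $Y_1$ be a general curve of large degree with multiplicity $4-\operatorname{mult}_pY_0$ at each selected point $p$. By Bertini's theorem on the blow-up of these points, $(Y_0,Y_1)\in\Sigma$, and the quadruple points are the selected points.

Let $(Y_0',Y_1')\in\Sigma$ be close to $(Y_0,Y_1)$. There is a quadruple point of $Y_0'+Y_1'$ close to each selected point. The multiplicities of $Y_0'$ and $Y_1'$ there cannot exceed those of $Y_0$ and $Y_1$, so they equal them. Therefore $Y_0'$ has ordinary singularities with the same multiplicities as $Y_0$. By the genus formula, the structure sheaf of its normalization has Euler characteristic $a$. So $Y_0'$ has at least $a$ components, and is an arrangement of lines of the same type as $Y_0$. Its lines are numbered canonically, by how many quadruple points they contain.

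We obtain morphisms to $X_0$ from open subsets of the varieties $\Sigma$, one for each choice of the discrete data. Their images cover $X_0$, and Lemma \ref{lem:cover} applies.
\end{proof}

A chain of subschemes cannot prescribe a singular point directly. We will force the quadruple points by a dimension count, in the spirit of the reducibility arguments in \cite{iarrobino,rt}: a quadruple point carries so many chains of subschemes that most of them cannot follow a deformation which destroys it. A {\em flag of length $l$} on a curve is a chain of subschemes $Z_1\subset\cdots\subset Z_l$ in which $Z_i$ has length $i$.

\begin{lemma}\label{lem:flags}
Let $Y$ be a reduced plane curve.
\begin{itemize}
\item[{\rm(i)}] The flags of length $30$ supported at an ordinary quadruple point form a set of dimension at least $40$.
\item[{\rm(ii)}] The flags of length $l$ supported at points of multiplicity at most $3$ and Milnor number at most $9$ form a set of dimension at most $l$.
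\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\mathfrak m$ be the maximal ideal of the point in $\cO_Y$. Then $\mathfrak m^j/\mathfrak m^{j+1}$ has dimension $\min\{j+1,4\}$, and every vector space between $\mathfrak m^{j+1}$ and $\mathfrak m^j$ is an ideal. Choose a complete flag of subspaces in each quotient for $0\leq j\leq8$. This gives flags of length $1+2+3+6\cdot4=30$, depending on $0+1+3+6\cdot6=40$ parameters.

(ii) To pass from $Z_i$ to $Z_{i+1}$, one chooses a point $p$ and a submodule of colength one in the ideal $M\subseteq\widehat\cO_{Y,p}$ of $Z_i$. At a smooth point the submodule is unique, so these choices form a one-dimensional set.

Let $p$ be one of the finitely many singular points, and let $\mu$ be its multiplicity. Take local coordinates $x,y$ such that $x=0$ is not tangent to $Y$. Then $M$ is free of rank $\mu$ over $\CC[[x]]$, and its submodules of colength one correspond to the hyperplanes of $M/(x,y)M$. They depend on at most one parameter, unless $\mu=3$ and $yM\subseteq xM$. In that case we call $M$ {\em special}, and there are two parameters. We make two observations.
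\begin{itemize}
\item[(a)] If $M$ is not special, it has at most one special submodule of colength one. Indeed, two such submodules would have sum $M$, and a sum of special ideals is special.
\item[(b)] If $M$ is special, its special submodules of colength one depend on at most one parameter.
\end{itemize}
To prove (b), note that these submodules correspond to the hyperplanes of $M/xM\cong\CC^3$ that are invariant under $y/x$. So it suffices to show that $y/x$ does not act as a scalar $c$. If it did, then $w=y-cx$ would satisfy $wM\subseteq x^2M$. The characteristic polynomial of $w$ on $M$ is a local equation of $Y$, and it would have the form
$$
w^3+x^2a_1(x)w^2+x^4a_2(x)w+x^6a_3(x).
$$
With weights $1$ and $2$ for $x$ and $w$, all its terms have weight at least $6$. Its Milnor number would then be at least $(6-1)(3-1)=10$, a contradiction.

Stratify the flags by recording, for each step, whether it takes place at a smooth point or at a given singular point, and whether the new ideal there is special. In a fixed stratum, a step contributes two parameters only if it goes from a special ideal to a nonspecial one, by (b). The initial ideal $\widehat\cO_{Y,p}$ is not special. So each such step can be matched with the last preceding step at $p$ that goes from a nonspecial ideal to a special one. This matching is injective, and by (a) the latter step contributes no parameters. Hence the stratum has dimension at most $l$.
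\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nested}]
Let $\Sigma_0$ be the component of $\Sigma$ given by Lemma \ref{lem:sigma}. Let $\cW\to\cB$ be the variety of pairs $(Y_0,Y_1)$ together with subschemes
$$
Z_1\subset\cdots\subset Z_{30}\subset Y,\qquad\operatorname{length}Z_i=iq.
$$
We claim that an irreducible component of $\cW$ maps onto the closure of $\Sigma_0$.

Take a general $b\in\Sigma_0$. Then $b$ lies on no other component of $\Sigma$, and the restriction $\cW_0$ of $\cW$ to $\Sigma_0$ is flat over a neighborhood of $b$. Let $\cV\to\cB$ be the family of flags of length $30$ on $Y$. At each quadruple point $p$ of the curve corresponding to $b$, choose one of the flags $z_p$ constructed in Lemma \ref{lem:flags}(i). The dimension $\delta_p$ of the fiber $\cV_b$ at $z_p$ is at least $40$. The union of these $q$ flags is a point $z\in\cW$. Near $z$, the variety $\cW$ is analytically the fiber product over $\cB$ of the germs $(\cV,z_p)$. By flatness,
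\begin{equation}\label{eq:dim}
\dim_z\cW_0=\dim\Sigma_0+\sum_p\delta_p,
\end{equation}
and every component of $\cW_0$ through $z$ dominates $\Sigma_0$.

Near $b$, the existence of a quadruple point close to $p$ is given by $8$ analytic equations on $\cB$. Indeed, the ten derivatives of order at most $3$ of the equation of $Y$ must vanish at a common point. Two of the third derivatives have independent differentials at $p$, so they determine that point as an analytic function on $\cB$.

Let $T$ be a nonempty set of quadruple points. Consider the points of $\cW$ near $z$ for which the quadruple points that disappear are exactly those in $T$. Their images lie in the germ $\cB_T$ defined by the equations for $p\notin T$. The germ of $\Sigma_0$ is cut out in $\cB_T$ by $8|T|$ equations, so
$$
\dim\cB_T\leq\dim\Sigma_0+8|T|.
$$
For $p\notin T$, the fibers of $\cV$ near $z_p$ have dimension at most $\delta_p$, by semicontinuity. For $p\in T$, the nearby singular points have multiplicity at most $3$. Their Milnor numbers are at most $9$, which is that of an ordinary quadruple point. So these fibers have dimension at most $30\leq\delta_p-10$, by Lemma \ref{lem:flags}(ii). The set under consideration therefore has dimension at most
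$$
\dim\Sigma_0+\sum_p\delta_p-2|T|,
$$
which is less than \eqref{eq:dim}. It follows that a component of $\cW_0$ of maximal dimension through $z$ is dense in a component $\cZ$ of $\cW$. This proves the claim.

To a point of $\cZ$ we associate the chain with $33$ terms
$$
\cO(-Y)\subseteq\cO(-Y_1)\cap\cI_{Z_{30}}\subseteq\cI_{Z_{30}}\subseteq\cdots\subseteq\cI_{Z_1}\subseteq\cO.
$$
Over a dense open subset of $\cZ$, these chains lie in a single nested Hilbert scheme $\cH$. There is a morphism $\cH\to\cW$, which takes $Y$ from the first term, $Y_1$ as the divisorial part of the second term, and $Y_0=Y-Y_1$. Here we use that the divisorial part of a flat family of subschemes of a smooth surface varies algebraically \cite{fogarty}. The image contains a dense open subset of $\cZ$. By Lemma \ref{lem:cover}, a component of $\cH$ dominates $\cZ$, hence $\Sigma_0$, and hence $X$.
\end{proof}

\section{The proof of Theorem \ref{thm:main} via matrix factorizations}\label{sec:main}

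We need three auxiliary results. The first gives conditions under which a bound on the normal rank forces an entire complex to deform along with the matrix polynomial.

\begin{lemma}\label{lem:gap}
Let
\begin{equation}\label{eq:four}
0\longrightarrow K\longrightarrow B\longrightarrow A\longrightarrow C\longrightarrow0
\end{equation}
be an exact complex of split bundles. Assume that the degrees of $K$ are at least $d+3$, those of $B$ at most $d$, those of $A$ at least $0$, and those of $C$ at most $-3$. Let $F$ be the image of $B\to A$, and set $r=\rank F$, $n=h^0(F(d))$, and $m=h^0(F^*)$. Then there are $Q\in\Pol(2)$, an open neighborhood $U$ of $Q$ in $\Pol(2)$, and an algebraic family of exact complexes over $U$ with the terms $K,B,A,C$, such that:
\begin{itemize}
\item[{\rm(i)}] The complex at $Q$ is \eqref{eq:four}.
\item[{\rm(ii)}] At each $u\in U$, the image of $B\to A$ is isomorphic to the image of $u:\cO(-d)^n\to\cO^m$.
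\end{itemize}
Property {\rm(ii)} determines the complex at $u$ up to isomorphism.
\end{lemma}
\begin{proof}
The bundles $F(d)$ and $F^*$ are globally generated, being quotients of $B(d)$ and $A^*$. Bases of their spaces of sections give a map
$$
Q:\cO(-d)^n\longrightarrow F\longrightarrow\cO^m
$$
of rank $r$ at every point of $\PP^2$. On a neighborhood $U$ of $Q$ in $\Pol(2)$ the rank is still $r$ everywhere, so the images form a vector bundle $\cF$ on $\PP^2\times U$. The columns of the matrices extend all sections of $F(d)$ to $\cF(d)$, and the rows extend all sections of $F^*$ to $\cF^*$.

We show by descending induction that, for each $t\leq d$, all sections of $F(t)$ extend after shrinking $U$. Suppose that $t<d$ and that this holds for $t+1$. The inclusions $H^1(F(j))\subseteq H^2(K(j))$ and the bound on the degrees of $K$ show that no nonzero element of $H^1(F(t))$ is killed by all linear forms. Let $R'\to R$ be a surjection with one-dimensional kernel between Artinian quotients of $\cO_{U,Q}$. The sequence $0\to F\to\cF_{R'}\to\cF_R\to0$ gives connecting maps
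$$
H^0(\cF_R(j))\longrightarrow H^1(F(j)),
$$
which commute with multiplication by linear forms. For $j=t+1$ the map is zero, by the induction hypothesis and base change. Hence it is zero for $j=t$. So the sections of $F(t)$ lift to all orders, and they extend by the theorem on formal functions.

The same argument, using $H^1(F^*(j))\subseteq H^2(C^*(j))$, extends the sections of $F^*(t)$ for each $t\leq0$. Thus the surjection $B\to F$ and the subbundle inclusion $F\to A$ extend to $\cF$. The kernel of the first and the cokernel of the second are deformations of the split bundles $K$ and $C$, so they are constant after shrinking $U$. This gives the family.

Finally, $\operatorname{Ext}^i(C,A)=\operatorname{Ext}^i(B,K)=0$ for $i=0,1$. So an isomorphism between the middle images of two such complexes extends uniquely to $A$ and lifts uniquely to $B$. The same is true of its inverse, and we obtain an isomorphism of complexes.
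\end{proof}

Lemma \ref{lem:gap} does not apply to the resolution of an arbitrary graded module, because the degrees of consecutive terms overlap. To get around this, we fold the resolution into one square matrix, which will be a block of $B\to A$. This is an instance of Eisenbud's matrix factorizations \cite{eisenbud}.

\begin{lemma}\label{lem:mf}
Let $N$ be a graded $S$-module of finite length, with minimal free resolution
$$
0\longrightarrow L_3\xrightarrow{\ \partial_3\ }L_2\xrightarrow{\ \partial_2\ }L_1\xrightarrow{\ \partial_1\ }L_0.
$$
Let $f$ be a form of degree $e$ that annihilates $N$ and defines a smooth curve $E$. Then there is a nonsingular square matrix
\begin{equation}\label{eq:phi}
\Phi=\left(\begin{array}{cc}\partial_3&h_1\\0&\partial_1\end{array}\right):L_3\oplus L_1(-e)\longrightarrow L_2\oplus L_0(-e)
\end{equation}
whose cokernel sheaf is a vector bundle on $E$. The block $L_2\to L_1$ of $f\Phi^{-1}$ is $\partial_2$.
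\end{lemma}
\begin{proof}
Multiplication by $f$ on the resolution is null-homotopic. So there are $h_0,h_1$ with $\partial_1h_0=f$ and $\partial_2h_1+h_0\partial_1=f$. This defines $\Phi$, which is square because $N$ has rank zero, and
\begin{equation}\label{eq:row}
(\partial_2\ \ h_0)\,\Phi=(0\ \ f).
\end{equation}
Thus $(\partial_2\ \ h_0)$ induces a map $\coker\Phi\to L_1/fL_1$. This map is injective. Indeed, if $\partial_2z+h_0y=fx$, then applying $\partial_1$ gives $y=\partial_1x$. Hence $\partial_2(z-h_1x)=0$, and $(z,y)$ is in the image of $\Phi$. So the cokernel sheaf is a torsion-free sheaf on the smooth curve $E$, and $\Phi$ is nonsingular. The last assertion follows from \eqref{eq:row}.
\end{proof}

The third result supplies a block that keeps track of the curve $E$ and uses only the degrees $0,1,2$.

\begin{lemma}\label{lem:G}
Let $E$ be a smooth plane curve of degree $e\geq3$, and let $G$ be a line bundle on $E$ whose degree is sufficiently large in terms of $e$. Then there is an exact sequence
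$$
0\longrightarrow B_0\longrightarrow A_0\longrightarrow C\longrightarrow G\longrightarrow0,
$$
where $C$ is a sum of copies of $\cO(e)$, and $A_0,B_0$ are split bundles with degrees in $[0,2]$.
\end{lemma}
\begin{proof}
Let $g=(e-1)(e-2)/2$ and $\delta=e(e-1)-g+1$, so that $\delta\geq g+1$. Since $\deg G$ is large, we can write $G(-e)=H_1\otimes\cdots\otimes H_b$, with $b\geq2$ and $\deg H_i\in\{\delta,\delta+1\}$. As $b\geq2$, we can choose each $H_i$ in any prescribed dense open subset of its Picard variety. So we may assume that $H_i$ is globally generated and that $\eta_i=H_i^{-1}(e)$ satisfies
$$
H^0(\eta_i(-1))=0,\qquad H^1(\eta_i)=0.
$$
Here we use $\deg H_i\geq g+1$, $\deg\eta_i(-1)\leq g-1$, and $\deg\eta_i\geq g-1$.

Put $C=\cO(e)^{b+1}$. A general map $\bigoplus_i\eta_i\to C|_E$ is injective on every fiber, because the $H_i$ are globally generated and a drop in rank has codimension two. Taking determinants shows that its cokernel is $G$. The vector bundle $I=\ker(C\to G)$ on $\PP^2$ then fits into
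$$
0\longrightarrow\cO^{b+1}\longrightarrow I\longrightarrow\textstyle\bigoplus_i\eta_i\longrightarrow0.
$$
So $I$ is $1$-regular and $H^0(I(-1))=0$. The minimal resolution $0\to B_0\to A_0$ of $\Gamma_*(I)$ has the required degrees.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $\cH$ be a nested Hilbert scheme with $s$ terms, and let $d\geq6s+9$. Then every irreducible component of $\cH$ is dominated by an irreducible component of some $\Pol(2)$.
\end{proposition}
\begin{proof}
Put $e=3s+3$, so that $d\geq2e+3$. Fix a chain $\cI_1\subseteq\cdots\subseteq\cI_s$ in $\cH$. We construct a matrix polynomial $Q$ and a morphism from a neighborhood of $Q$ to $\cH$ that sends $Q$ to this chain.

\medskip\noindent{\em Step 1: a module of finite length.}
Take $t$ so large that all the $\cI_j$ are $t$-regular, and put $t_j=t+3(j-1)$. Let $N$ be the graded module with
$$
N_\tau=H^0(\cI_j(\tau))\qquad\mbox{for }t_j\leq\tau\leq t_j+2,\quad1\leq j\leq s,
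$$
and zero in all other degrees. Let $L_\bullet$ be its minimal free resolution, and let $L_\bullet^{(j)}$ be the subcomplex formed by the summands of degree at most $t_j+2$.

Let $J_j\subseteq S$ be the ideal generated by the spaces $H^0(\cI_i(t_i))$ for $i\leq j$. It agrees with $\Gamma_*(\cI_j)$ in degrees at least $t_j$, so it is $t_j$-regular. Its projective dimension is at most two, so its whole minimal resolution lies in degrees at most $t_j+2$. In these degrees $J_j$ agrees with $N$. Hence $L_\bullet^{(j)}$ is the minimal resolution of $J_j$, and we have exact sequences of sheaves
\begin{equation}\label{eq:sub}
0\longrightarrow L_2^{(j)}\longrightarrow L_1^{(j)}\longrightarrow L_0^{(j)}\longrightarrow\cI_j\longrightarrow0,
\end{equation}
compatible with the inclusions of the chain.

All degrees of $L_\bullet$ lie in $[t,t+3s+2]$. From now on we shift the grading so that they lie in $[3,e+2]$, and we undo the shift when we use \eqref{eq:sub}.

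\medskip\noindent{\em Step 2: the matrix polynomial.}
Let $f$ define a smooth curve $E$ of degree $e$. It annihilates $N$ for degree reasons. Let $\Phi:B_1\to A_1$ be the matrix \eqref{eq:phi}, and let $\cM$ be its cokernel, a bundle of some rank $c+1$ on $E$. The degrees of $A_1$ and $B_1$ lie in $[3,2e+2]$, so $\cM(d-1)$ is globally generated. Therefore $c$ general sections of $\cM(d)$ give an exact sequence
$$
0\longrightarrow\cO_E(-d)^c\longrightarrow\cM\longrightarrow G\longrightarrow0,
$$
with $G$ a line bundle. We have $\deg G=\deg\cM(d)-de\geq e(c+1)-de$. All nonzero entries of $\Phi$ have positive degree, so
$$
e(c+1)=\deg\det\Phi\geq\rank L_0\geq h^0(\cI_1(t)).
$$
Thus, if $t$ was chosen large enough, $\deg G$ is positive and Lemma \ref{lem:G} applies. Let $B_0,A_0,C$ be as in that lemma, and let $I=\ker(C\to G)$.

The fiber product $T$ of $C\to G$ and $\cM\to G$ fits into two exact sequences,
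$$
0\to I\to T\to\cM\to0,\qquad0\to\cO_E(-d)^c\to T\to C\to0.
$$
The surjection $A_1\to\cM$ lifts to $T$, because $H^1(I(j))=0$ for $j\geq3$. We obtain a surjection $A=A_0\oplus A_1\to T$. Its kernel is an extension of $B_1$ by $B_0$, hence equals $B_0\oplus B_1$. Since this kernel is split, the map $\cO(-d)^c\to\cO_E(-d)^c\to T$ lifts to $A$. The result is an exact complex
\begin{equation}\label{eq:big}
0\to\cO(-d-e)^c\to B_0\oplus B_1\oplus\cO(-d)^c\to A_0\oplus A_1\to C\to0,
\end{equation}
in which the block $B_1\to A_1$ is $\Phi$. It satisfies the hypotheses of Lemma \ref{lem:gap}. Let $Q$, $U$, and the family of complexes be given by that lemma. We shrink $U$ whenever necessary.

\medskip\noindent{\em Step 3: the matrix factorization persists.}
Consider the complex \eqref{eq:big} at $u\in U$. The block $B_0\to A_1$ is zero for degree reasons. So the vector bundle $I_u=\coker(B_0\to A_0)$ maps to $C$. The determinant of this map is a form $f_u$ of degree $e$, which we normalize so that $f_Q=f$. It defines a smooth curve $E_u$, and $G_u=C/I_u$ is a line bundle of positive degree on $E_u$. Let $\Phi_u$ be the block $B_1\to A_1$, which is nonsingular, and let $\cM_u$ be its cokernel. We claim that $f_u$ annihilates $\cM_u$.

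Applying $\Gamma_*$ to \eqref{eq:big} gives a free resolution of $\coker(\Gamma_*(A)\to\Gamma_*(C))$. This module is annihilated by $f_u$, since $f_u$ multiplies $C$ into $I_u$ and $\Gamma_*(A_0)\to\Gamma_*(I_u)$ is onto. Hence multiplication by $f_u$ on the resolution is null-homotopic. In particular, if $\partial$ is the first map in \eqref{eq:big}, there is a map
$$
h:B_0\oplus B_1\oplus\cO(-d)^c\longrightarrow\cO(-d)^c\qquad\mbox{with}\qquad h\partial=f_u\cdot\mathrm{id}.
$$
The degrees of $B_0$ and $B_1$ are less than $d$. So $h$ vanishes on them, and it is a constant matrix on the last summand. Consequently the last block of $\partial$ is $f_u$ times a constant invertible matrix. Exactness of \eqref{eq:big} now gives
$$
0\longrightarrow\cO_{E_u}(-d)^c\longrightarrow\cM_u\longrightarrow G_u\longrightarrow0.
$$
Multiplication by $f_u$ on $\cM_u$ factors through a map $G_u\to\cO_{E_u}(e-d)^c$. This map is zero, because $\deg G_u>0$ and $e<d$. The claim follows.

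\medskip\noindent{\em Step 4: recovering the chain.}
By the claim, $\Psi_u=f_u\Phi_u^{-1}$ is a polynomial matrix. Its coefficients depend regularly on $u$, since they are the unique solution of a linear system. The block $L_3\to L_0(-e)$ of $\Phi_u$ is zero, because the degrees of $L_3$ are at most $e+2$ and those of $L_0(-e)$ are at least $e+3$. Let $\partial_1(u)$ be the lower right block of $\Phi_u$, and let $\partial_2(u)$ be the block $L_2\to L_1$ of $\Psi_u$. The identity $\Phi_u\Psi_u=f_u\cdot\mathrm{id}$ gives
$$
\partial_1(u)\partial_2(u)=0.
$$
We have obtained a family of complexes $L_2\to L_1\to L_0$. At $Q$ it is the original one, by Lemma \ref{lem:mf}.

For degree reasons, each $L_\bullet^{(j)}$ remains a subcomplex. By \eqref{eq:sub} and the local criterion for flatness, its cokernel sheaves form a flat family near $Q$. They are torsion-free of rank one, the maps between consecutive ones are nonzero and hence injective, and the last one is isomorphic to $\cO$. These properties hold because they are open and are true at $Q$. This defines a morphism $U\to\cH$ that sends $Q$ to the given chain.

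\medskip\noindent{\em Step 5: passing to components.}
Once $t$ and the degrees of all the split bundles are fixed, the chain attached to $u$ does not depend on any other choice. Indeed, by Lemma \ref{lem:gap}, $u$ determines \eqref{eq:big} up to isomorphism. An isomorphism respects the filtrations by degree, so it changes $f_u$ by a scalar and $\Phi_u$ by block triangular automorphisms of $A_1$ and $B_1$. Hence the complex $L_2\to L_1\to L_0$ is determined up to isomorphism, and isomorphic chains of ideal sheaves ending in $\cO$ are equal.

The morphisms with the same discrete data therefore glue. We get countably many morphisms from open subsets of the sets $\Pol(2)$, with $d$ fixed, whose images cover $\cH$. Lemma \ref{lem:cover} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $k=2$, combine Propositions \ref{prop:nested} and \ref{prop:transfer}, noting that $6\cdot33+9=207$. For $k>2$, setting $\la_3=\cdots=\la_k=0$ gives a surjective morphism $\Pol(k)\to\Pol(2)$, and Lemma \ref{lem:cover} applies.
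\end{proof}

For $k=2$, the proof shows that the general element of the component has rank exactly $r$ at every point of $\PP^2$. So the phenomenon already occurs for matrix polynomials with no finite or infinite eigenvalues.

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $Z$ dominate a curve $X$ of genus $2$ defined over $\mathbb Q$. Then (a) follows from L\"uroth's theorem. Both $Z$ and $X$ are defined over $\Qb$, so by specialization there is a dominant rational map between them over some number field. By Faltings' theorem \cite{faltings}, $X$ has finitely many points over every number field. Hence the points of $Z$ over a given number field lie in finitely many fibers of this map or in its indeterminacy locus, which proves (b).
\end{proof}

\section{The proof of Theorem \ref{thm:low}}\label{sec:low}

For $d=1,2$, the sheaf $\cO(-d)$ has no cohomology. This allows us to deform the kernel and the cokernel of a matrix polynomial and to recover a matrix polynomial afterwards.

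Let $Z$ be an irreducible component of $\Pol(2)$. It is defined over $\Qb$, and we choose $Q\in Z$ outside all proper closed subsets of $Z$ defined over $\Qb$. It suffices to find a unirational variety $V$ and a morphism $V\to\Pol(2)$, both defined over $\Qb$, whose image contains $Q$. The closure of the image will then be $Z$.

Let $K$ and $C$ be the kernel and cokernel sheaves of $Q:\cO(-d)^n\to\cO^m$. Let $T\subseteq C$ be the largest subsheaf of finite length, and let $C'=C/T$. The modules $\Gamma_*(K)$ and $\Gamma_*(C')$ are finitely generated, and they are zero or have depth at least two. So $K$ and $C'$ are cokernels of injective maps between split bundles. Varying these maps gives flat families over open subsets of affine spaces. In an affine chart defined over $\mathbb Q$ that contains its support, $T$ is given by a pair of commuting matrices. The simultaneously diagonalizable pairs are dense among all commuting pairs \cite{mt}, so the variety of commuting pairs is irreducible and unirational. Taking products, we obtain flat families containing $(K,C',T)$ over a unirational affine variety $V$ defined over $\Qb$.

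We use twice the following consequence of base change. Suppose that two flat families of sheaves over an affine variety $V$ have vanishing $\operatorname{Ext}^j$ on all fibers for $j>i$. Then $\operatorname{Ext}^i$ commutes with base change, being the top cohomology of a perfect complex on $V$. So finitely many global classes span $\operatorname{Ext}^i$ on every fiber, and their linear combinations give a family of all classes, parametrized by the product of $V$ and an affine space.

First apply this to $\operatorname{Ext}^1(C',T)$. The higher groups vanish because $C'$ has a locally free resolution of length one and $T$ has finite support. This gives a flat family containing $C$. Then apply it to $\operatorname{Ext}^2(C,K)$, where the higher groups vanish because $\PP^2$ is a smooth surface. After replacing $V$ by the resulting product and taking a cone, we have a perfect complex on $\PP^2\times V$ whose fibers $M_v$ fit into triangles
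$$
K_v[1]\longrightarrow M_v\longrightarrow C_v\longrightarrow K_v[2].
$$
For some $v_0$, the fiber $M_{v_0}$ is the complex $\cO(-d)^n\xrightarrow{Q}\cO^m$, placed in degrees $-1$ and $0$.

Since $\cO(-d)$ has no cohomology, the hypercohomology of $M_{v_0}$ is $\CC^m$, concentrated in degree zero. The same holds near $v_0$, so we have a family of evaluation maps $\cO^m\to M_v$. At $v_0$ the cone of this map is $\cO(-d)^n[1]$. Hence near $v_0$ it is a shifted family of vector bundles, and this family is constant after shrinking $V$. Thus $M_v$ is represented by a matrix $Q_v:\cO(-d)^n\to\cO^m$ that depends algebraically on $v$. All the open sets and trivializations can be chosen over $\Qb$.

The cokernel of $Q_v$ is $C_v$, which has the same rank as $C$. So $Q_v\in\Pol(2)$. Finally, $Q_{v_0}$ equals $Q$ up to constant changes of bases. The morphism
$$
GL_m\times V\times GL_n\longrightarrow\Pol(2),\qquad(g,v,g')\longmapsto gQ_vg',
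$$
has the required properties.\hfill$\square$

\section{Conclusions}\label{sec:conclusion}

In one variable, the irreducible components of the sets of matrix polynomials with bounded degree and normal rank can be described by free parameters. We have shown that rational parametrizations still exist in two variables for degrees $1$ and $2$. In contrast, for every fixed degree $d\geq207$ and any number $k\geq2$ of variables, the components dominate all irreducible varieties defined over $\Qb$. No description like Theorem \ref{thm:ddl} is possible in that range.

We have not optimized the constant $207$, and we do not determine the least degree for which a component in two variables fails to be unirational. The proof of Theorem \ref{thm:low} stops at $d=3$, where $H^2(\cO(-d))$ becomes nonzero. We also leave open whether domination in Theorem \ref{thm:main} can be strengthened to stable birational equivalence.

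\end{document}
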